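\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\DG}{\mathsf{DG}}
\newcommand{\Gibbs}{\mathsf{Gibbs}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Sampling the Equilibrium of Convex-Concave Games\\ in Polynomial Time}
\author{Claude}
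\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the entropy-regularized equilibrium of a Lipschitz convex-concave zero-sum game on convex bodies in $\R^d$ can be sampled in polynomial time, from evaluation and membership oracles. The running time is polynomial in $d$ and in the \emph{logarithms} of the Lipschitz constant, the size and roundness of the domains, the inverse temperature, and the inverse duality gap. No smoothness or strong convexity is needed. We also give a fully polynomial randomized approximation scheme for the value of the game. These results extend the theorem of Dyer, Frieze and Kannan from one player to two. For smooth, strongly convex-strongly concave payoffs with condition number $\kappa$, they give KL error $\eps$ at cost $\poly(d,\log\kappa,\log(1/\eps))$, where previous bounds were polynomial in $\kappa$ and $1/\eps$. The main tool is a rigidity inequality: near the equilibrium, every section of a convex-concave payoff is affine up to $\poly(d)$ times the temperature, however strongly the players interact. Finally, we show that convexity cannot be replaced by isoperimetry of the equilibrium. There are smooth games with a strongly log-concave product equilibrium that takes $e^{\Omega(d)}$ queries to sample.
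\end{abstract}

\section{Introduction}

Zero-sum games with continuous actions model adversarial training, generative modeling and robust decision making. One player picks $x\in\X$, the other picks $y\in\Y$, and the first pays $V(x,y)$ to the second. If the players randomize and are rewarded for entropy at a temperature $\tau>0$, the game becomes
\begin{align}\label{Eq:Game}
\min_{\rho^X}\,\max_{\rho^Y}\;\F_\tau(\rho^X,\rho^Y),\qquad
\F_\tau(\rho^X,\rho^Y):=\E_{\rho^X\otimes\rho^Y}[V]-\tau H(\rho^X)+\tau H(\rho^Y),
\end{align}
where $H$ is the differential entropy. Its solution is the \emph{quantal response equilibrium} of \citet{MP95}. This is the pair of densities satisfying
\begin{align}\label{Eq:QRE}
\nu^X(x)\propto\exp\left(-\tau^{-1}\E_{\nu^Y}[V(x,Y)]\right),\qquad
\nu^Y(y)\propto\exp\left(\tau^{-1}\E_{\nu^X}[V(X,y)]\right).
\end{align}

Suppose $V$ is convex in $x$ and concave in $y$. Two boundary cases have long been known to take polynomial time, with only a logarithmic dependence on the scale of $V$ and on the accuracy. At $\tau=0$ the task is to find a saddle point, which cutting-plane methods do \citep{NY83}. When $V$ does not depend on $y$, the task is log-concave sampling \citep{DFK91,AK91,LV06}.

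Much less is known about the game itself. For $\alpha$-strongly convex-strongly concave and $L$-smooth $V$ on $\R^d\times\R^d$, \citet{CMWW25} reach KL error $\eps$ with $O(d\kappa^4/\eps)$ particles and $\tilde O(d\kappa^4/\eps)$ iterations of the min-max Langevin algorithm, where $\kappa=L/\alpha$. They ask what can be done under weak convexity, on constrained domains, or assuming only isoperimetry of the equilibrium.

The difficulty is that each potential in \eqref{Eq:QRE} is an integral against an unknown distribution, and even exact samples from that distribution estimate it poorly. Take $\tau=1$ and $V=\frac12\|x\|^2+\lambda\langle x,y\rangle-\frac12\|y\|^2$, whose equilibrium is standard Gaussian. The best response to $N$ independent samples from $\nu^Y$ has expected KL divergence $\lambda^2d/(2N)$ from $\nu^X$. So the number of samples needed is exponential in the number of digits of $\lambda$. This leads to our main question:

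\begin{center}
\itshape
Can the equilibrium of every convex-concave game be sampled in polynomial time,\\ in the same sense as a log-concave distribution? Would isoperimetry of the equilibrium be enough?
\end{center}

We answer yes to the first part and no to the second.

\paragraph{Related work}
The closest work is that of \citet{CMWW25}; \citet{CHMR24} treat the strongly convex-strongly concave mean-field dynamics in continuous time. Other methods for \eqref{Eq:Game} use mirror-prox steps \citep{HLC19,DDFLZ24}, averaged gradients \citep{KYOYS24}, two timescales \citep{Lu23}, or stochastic descent-ascent \citep{LLGL25}. These allow nonconvex payoffs. To our knowledge, all previous complexity bounds for sampling from \eqref{Eq:QRE} in high dimension grow at least polynomially in $1/\eps$ and in the strength of the interaction. Without convexity, the plain mean-field dynamics \citep{DJMRB20,WC24} can oscillate forever \citep{MPV26}. It does converge locally when the equilibrium satisfies a Poincar\'e inequality \citep{WC26}; see also \citet{SSMC26}. Section~\ref{Sec:Related} credits the techniques we borrow.

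\subsection{Problem Setting}

Let $\X,\Y\subset\R^d$ be convex bodies that contain the ball $\Ball_r$ and lie in the ball $\Ball_R$, both centered at the origin. Let $V$ be convex-concave and $G$-Lipschitz in each argument. An algorithm can test membership in $\X$ and $\Y$ and evaluate $V$. \emph{Time} counts these queries and real arithmetic operations. The scale of the game is
\[
M:=\max\{2,\,GR/\tau\},
\]
which should be thought of as exponentially large.

\paragraph{(1) The structure of the payoff:}
In the example above, the large part of $V$ is bilinear, so it sees a distribution only through its mean. We show that convexity and concavity together force this behavior.

\begin{framed}
\noindent\textbf{Main Result 1:} On the bulk of the equilibrium, every section $V(\cdot,y)$ and $V(x,\cdot)$ is within $O(\tau d^3)$ of an affine function, whatever the value of $M$; see Theorem~\ref{Thm:Rigidity}.
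\end{framed}

\paragraph{(2) The algorithm:}
We lower the temperature slowly. At each stage we draw particles from two explicit log-concave distributions and reweight them by solving a linear system, which is a sampled Newton step for \eqref{Eq:QRE}. The reweighting cancels the error in the means, and Main Result~1 controls the rest. A final rejection step removes the remaining bias.

\begin{framed}
\noindent\textbf{Main Result 2:} We sample from strategies with duality gap at most $\tau\eps$ in time
\[
\poly\big(d,\ \log M,\ \log(R/r),\ \log(1/\eps)\big);
\]
see Theorem~\ref{Thm:Main}. In the setting of \citet{CMWW25}, the dependence on $\kappa$ and $1/\eps$ becomes polylogarithmic; see Corollary~\ref{Cor:Smooth}. We also approximate the value of the game; see Theorem~\ref{Thm:Value}.
\end{framed}

The degree of our polynomial is large and we have not optimized it. For well-conditioned games at moderate accuracy, the Langevin algorithm remains much faster.

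\paragraph{(3) The role of convexity:}
With one player, smoothness and a log-Sobolev inequality for the target suffice for efficient sampling \citep{VW19}. With two players they do not, for any algorithm.

\begin{framed}
\noindent\textbf{Main Result 3:} There are $O(1)$-smooth games, strongly concave for one player, whose equilibrium is a strongly log-concave product distribution and takes $e^{\Omega(d)}$ queries to sample; see Theorem~\ref{Thm:Lower}.
\end{framed}

\paragraph{Organization:}
Section~\ref{Sec:Prelim} sets up notation. Section~\ref{Sec:Equilibrium} contains the structural results. Sections~\ref{Sec:Newton} and~\ref{Sec:Algorithm} analyze the Newton step and the full algorithm. Section~\ref{Sec:Lower} states the lower bound, and Section~\ref{Sec:Discussion} lists open problems. The proofs are in the appendix.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notation and Definitions}

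We treat both players at once on the disjoint union $\Z=\X\sqcup\Y$. We call $\X$ and $\Y$ the \emph{sides}, and write $S$ for either side and $S'$ for the other. A function on $\Z$ is called convex or affine if it is so on each side. The letter $c$ denotes a function that is constant on each side and may change from line to line.

For a finite signed measure $m$ on $\Z$, we write $m(h)=\int h\,dm$. Also, $m_S$ is its restriction to $S$, $|m|$ is its variation, and $hm$ is the measure with density $h$ with respect to $m$. A \emph{profile} is a measure that restricts to a probability measure on each side. The profile $\Gibbs(\psi)$ has density proportional to $e^{-\psi}$ on each side. A measure placed in an argument of $V$ means that this argument is integrated.

For an inverse temperature $\beta\in(0,1/\tau]$, define a kernel $W$ on $\Z\times\Z$ by
\[
W(x,y)=\beta V(x,y),\qquad W(y,x)=-\beta V(x,y)\qquad(x\in\X,\ y\in\Y),
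\]
and $W=0$ when both arguments are on the same side. Put $Wm(z)=\int W(z,z')\,m(dz')$. The kernel is convex in its first argument, concave in its second, and antisymmetric. In particular,
\begin{align}\label{Eq:Skew}
m(Wm)=0\qquad\text{for every }m.
\end{align}
The equilibrium at inverse temperature $\beta$ is the profile $\nu$ with $\nu=\Gibbs(W\nu)$. Its \emph{potential} $\phi$, its \emph{weight} $\omega$, and the weighted norm of a function $h$ are
\begin{align}\label{Eq:Weight}
\phi=W\nu-\min_S W\nu\ \text{ on }S,\qquad \omega=d+\phi,\qquad \|h\|_\omega=\sup\frac{|h|}{\omega}.
\end{align}
The supremum is over the domain of $h$, which is $\Z$ or one side. These three objects appear only in the analysis.

The duality gap is $\DG(\rho^X,\rho^Y)=\sup_{\tilde\rho}\F_\tau(\rho^X,\tilde\rho)-\inf_{\tilde\rho}\F_\tau(\tilde\rho,\rho^Y)$. The best responses are $\Phi^X(\rho^Y)\propto e^{-V(\cdot,\rho^Y)/\tau}$ and $\Phi^Y(\rho^X)\propto e^{V(\rho^X,\cdot)/\tau}$. They are weakly continuous, so an equilibrium exists by Schauder's theorem. As in \citet[Section~3]{CMWW25}, the Gibbs variational principle gives
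\begin{align}
\DG(\rho^X,\rho^Y)&=\tau\,\KL(\rho^X\,\|\,\Phi^X(\rho^Y))+\tau\,\KL(\rho^Y\,\|\,\Phi^Y(\rho^X))\notag\\
&\ge\F_\tau(\rho^X,\nu^Y)-\F_\tau(\nu^X,\rho^Y)=\tau\,\KL(\rho^X\,\|\,\nu^X)+\tau\,\KL(\rho^Y\,\|\,\nu^Y).\label{Eq:DG}
\end{align}
Hence the equilibrium is unique.

\subsection{Assumptions}

The following holds throughout, except in Corollary~\ref{Cor:Smooth} and Theorem~\ref{Thm:Lower}.

\begin{assumption}\label{As:Main}
The sets $\X,\Y\subset\R^d$ are compact and convex, with $\Ball_r\subseteq\X,\Y\subseteq\Ball_R$. The payoff $V\colon\X\times\Y\to\R$ is convex in $x$, concave in $y$, and $G$-Lipschitz in each argument. The numbers $r,R,G,\tau$ are given.
\end{assumption}

After subtracting $V(0,0)$ from $V$, we have $|W|\le2M$, and $W$ is $(M/R)$-Lipschitz in each argument on each side. We use the one-player theory as a black box. The statement below combines the optimization, rounding, sampling and integration algorithms of \citet{LV06}; see \citet{KV24} for improvements.

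\begin{fact}\label{Fact:LC}
Let $S$ be a convex body with $\Ball_r\subseteq S\subseteq\Ball_R$, given by a membership oracle. Let $f$ be convex and $(M/R)$-Lipschitz on $S$, given by an evaluation oracle, and let $\delta\in(0,\frac12)$. In time $\poly(d,\log M,\log(R/r),\log(1/\delta))$ one can sample within total variation $\delta$ of the density proportional to $e^{-f}$ on $S$. In time $\poly(d,\log M,\log(R/r),1/\delta)$ one can estimate $\log\int_Se^{-f}$ within $\delta$ with probability $9/10$.
\end{fact}

\section{Properties of the Equilibrium Distribution and the Payoff}\label{Sec:Equilibrium}

Each side of $\nu$ is log-concave. This lets us replace a point mass by a signed measure that has the same barycenter and is dominated by $\nu$. The proof of Lemma~\ref{Lem:LC} is in Section~\ref{Sec:LCProof}.

\begin{lemma}\label{Lem:LC}
The following hold on each side $S$.
\begin{enumerate}
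\item For $t\in[0,1)$, $\nu_S(e^{t\phi})\le(1-t)^{-d}$. Moreover $\nu_S(\phi)\le d$ and $\nu_S(\omega^2)\le16d^2$.
\item For $z\in S$ and $\delta\in(0,1)$, the law of $(1-\delta)Z+\delta z$ with $Z\sim\nu_S$ is at most $(1-\delta)^{-d}e^{\delta\phi(z)}\nu_S$.
\item For each $z\in S$ there is a signed measure $\sigma_z$ on $S$ such that $|\sigma_z|\le4\omega(z)\nu_S$, and $\sigma_z(h)\le h(z)$ for all continuous convex $h$. In particular, $\sigma_z(\ell)=\ell(z)$ for affine $\ell$.
\end{enumerate}
\end{lemma}

Our main structural result is the following. Its proof is in Section~\ref{Sec:RigidityProof}.

\begin{theorem}[Rigidity]\label{Thm:Rigidity}
Let $\Delta=44d$. For every $z'\in\Z$ there is an affine function $\ell_{z'}$ such that
\[
|W(z,z')-\ell_{z'}(z)|\le\Delta\,\omega(z)\,\omega(z')\qquad\text{for all }z\in\Z.
\]
\end{theorem}

By antisymmetry, the same bound holds for the sections $W(z,\cdot)$. By Lemma~\ref{Lem:LC}, $\omega=O(d)$ outside a set of $\nu$-measure $e^{-d}$, which gives Main Result~1.

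The sections $W(\cdot,z')$ are convex and average to $\phi+c$, so a typical section cannot be much more curved than $\phi$. This alone would allow rare sections with enormous curvature, which no polynomial-size sample would detect. Concavity in $z'$ rules them out.

Rigidity implies that the equilibrium moves slowly with the temperature, at a speed that does not depend on $M$. The proof of Lemma~\ref{Lem:Path} is in Section~\ref{Sec:PathProof}.

\begin{lemma}\label{Lem:Path}
Let $\nu'$ and $\omega'$ be the equilibrium and the weight at inverse temperature $(1+\gamma)\beta$, where $0<\gamma(16d)^4\le\frac14$. Then $\|\log(\nu'/\nu)\|_\omega\le\gamma(16d)^4$ and $\omega\le2\omega'$.
\end{lemma}

\section{Analysis of the Sampled Newton Step}\label{Sec:Newton}

All parameters are powers of a single integer
\begin{align}\label{Eq:B}
B\ge C_0\,d\log(dM),
\end{align}
where $C_0$ is a sufficiently large universal constant. Set
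\[
N=B^{38},\qquad s=B^{-9},\qquad K=\{z\in\Z:\omega(z)\le B\}.
\]
Fix $\beta$ and a \emph{reference potential} $\psi$ with $|\psi|\le2M$. Let $\mu=\Gibbs(\psi)$, $\mu_K=\one_K\mu$, and
\[
u^*=\log(\nu/\mu)=\psi-W\nu+c.
\]
We say that $\mu$ is \emph{warm} if $\|u^*\|_\omega\le B^{-10}$. In that case $|u^*|\le s$ on $K$. A \emph{sample} from $\mu$ is the profile $P$ that puts mass $1/N$ on each of $N$ points drawn from $\mu_\X$ and $N$ points drawn from $\mu_\Y$, all independent. We assume exact draws until the proofs of Theorems~\ref{Thm:Value} and~\ref{Thm:Main}.

\subsection{The Linear System}

The function $u^*$ solves $u=\psi-W(e^u\mu)+c$. A Newton step replaces $e^u\mu$ by $\mu+u\mu$. We further replace the second $\mu$ by a sample $P$, and the first by a signed measure $a$ that we call the \emph{source}. Thus $\Solve(P,a)$ is the function $u$ on $\Z$ such that
\begin{align}\label{Eq:Linear}
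u=\psi-W(a+uP)+c,\qquad (a+uP)(\X)=(a+uP)(\Y)=1.
\end{align}
At the atoms of $P$, this is a square linear system in $2N+2$ unknowns. Once it is solved, \eqref{Eq:Linear} gives the value of $u$ at any other point. The proof of Lemma~\ref{Lem:Solve} is in Section~\ref{Sec:SolveProof}.

\begin{lemma}\label{Lem:Solve}
The system \eqref{Eq:Linear} has a unique solution for every $P$ and $a$. If $|a|(S)\le2$ and $|a(S)-1|\le1$ on both sides, then $\sup|u|\le65M^2$.
\end{lemma}

\subsection{Stability of the Newton Step}

We measure errors by a small class of test functions. Let $\mathcal G_S$ consist of the functions $g$ on $S$ with $|g|\le\omega$ that have one of the forms
\[
g=t\,W(z,\cdot)+\ell\qquad\text{or}\qquad g=|\ell|,
\]
where $z\in S'$, $t\in[0,1]$, and $\ell$ is affine. For a signed measure $\xi$, define
\[
\|\xi\|_*=\max_S\sup_{g\in\mathcal G_S}|\xi_S(g)|,\qquad\text{so that}\qquad\|\xi\|_*\le\max_S|\xi_S|(\omega).
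\]
Call $P$ \emph{good} if it is supported in $K$, and $\|\ell\|_\omega\le8P_S(|\ell|)$ for every affine $\ell$ on either side $S$.

The next lemma bounds the error of the Newton step with no factor of $M$. Its proof is in Section~\ref{Sec:StableProof}.

\begin{lemma}\label{Lem:Stable}
If $P$ is good, then for every source $a$,
\[
\|\Solve(P,a)-u^*\|_\omega\le B^6\,\|a+u^*P-\nu\|_*.
\]
\end{lemma}

The right side is controlled by a covering argument, in which $M$ enters only through its logarithm. The proof of Lemma~\ref{Lem:Sample} is in Section~\ref{Sec:SampleProof}.

\begin{lemma}\label{Lem:Sample}
Suppose $\mu$ is warm. Then on each side,
\begin{align}\label{Eq:Tail}
(\mu+\nu)(\omega\one_{S\setminus K})\le e^{-B/5}.
\end{align}
Let $v$ be a fixed measurable function with $|v|\le1$ on $K$, and let $P$ be a sample from $\mu$. With probability at least $1-e^{-B/6}$, $P$ is good and $\|v(P-\mu_K)\|_*\le B^{-17}$.
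\end{lemma}

\section{Analysis of the Annealed Newton Algorithm}\label{Sec:Algorithm}

\subsection{Annealing to a Warm Start}

Let $T=B^{16}$ and $\beta_j=(1+B^{-15})^{j-T}/\tau$.

\paragraph{Phase 1.} Set $\psi_0=0$. For $j=0,\dots,T$, with $\beta=\beta_j$ and reference potential $\psi_j$:
\begin{enumerate}
\item Draw a sample $P$ from $\Gibbs(\psi_j)$ and compute $u=\Solve(P,P)$.
\item Put $m_j=(1+u)P$. Abort if $m_j$ has a negative atom.
\item Set $\psi_{j+1}=Wm_j$.
\end{enumerate}
Unless the algorithm aborts, $m_j$ is a profile. So $\psi_{j+1}$ is convex, $(M/R)$-Lipschitz and bounded by $2M$, and evaluating it takes $N$ queries. The proof of Proposition~\ref{Prop:Anneal} is in Section~\ref{Sec:AnnealProof}.

\begin{proposition}\label{Prop:Anneal}
With probability at least $1-(T+1)e^{-B/7}$, Phase~1 does not abort, and at $\beta=1/\tau$ the profile $m_T$ is supported in $K$ and $\Gibbs(\psi_{T+1})$ is warm.
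\end{proposition}

This already determines the value of the game. The proof of Theorem~\ref{Thm:Value} is in Section~\ref{Sec:ValueProof}.

\begin{theorem}\label{Thm:Value}
Under Assumption~\ref{As:Main}, for $\eps\in(0,\frac12)$ one can estimate $\F_\tau(\nu^X,\nu^Y)$ within $\tau\eps$, with probability at least $3/4$, in time $\poly(d,\log M,\log(R/r),1/\eps)$.
\end{theorem}

For $V=0$ the value is $\tau\log(\mathrm{vol}\,\Y/\mathrm{vol}\,\X)$. Computing volumes is \#P-hard \citep{DF88}, so one cannot expect a polylogarithmic dependence on $1/\eps$ in Theorem~\ref{Thm:Value}. For sampling, such a dependence is possible, as we show next.

\subsection{Removing the Bias}

Now fix $\beta=1/\tau$, $\psi=\psi_{T+1}$ and $\mu=\Gibbs(\psi)$. We construct a small random function whose \emph{mean} is exponentially close to $u^*$. Let $p_k=\frac23\cdot3^{-k}$ for $k\ge0$.

\paragraph{The estimator.} $\Est(0)$ returns the zero function. $\Est(t+1)$ proceeds as follows.
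\begin{enumerate}
\item Draw $k\sim p$, and obtain $v_1,\dots,v_k$ from independent calls to $\Est(t)$.
\item Draw fresh independent samples $P,Q$ from $\mu$, and form the source
\begin{align}\label{Eq:Source}
a=Q+\one_{\{k=1\}}\frac{v_1}{p_1}(Q-P)+\one_{\{k\ge2\}}\frac{v_1\cdots v_k}{k!\,p_k}\,Q.
\end{align}
\item Return $\Solve(P,a)$ with its values clipped to $[-2s,2s]$.
\end{enumerate}
If the $v_i$ had mean $u^*$, then $\E[a\mid P]$ would equal $\nu-u^*P$, and the solution for this source is exactly $u^*$. Proposition~\ref{Prop:Bias} shows that this fixed point is attracting. Its proof is in Section~\ref{Sec:BiasProof}.

\begin{proposition}\label{Prop:Bias}
Suppose $\mu$ is warm. Let $\bar v_t(z)$ be the expected value at $z$ of the output of $\Est(t)$. Then $\sup_K|\bar v_B-u^*|\le3e^{-B/8}$.
\end{proposition}

\paragraph{Phase 2.} To sample from side $S$, repeat the following trial. Draw $z\sim\mu_S$ and $k\sim p$, and obtain $v_1,\dots,v_k$ from independent calls to $\Est(B)$. Output $z$ with probability
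\begin{align}\label{Eq:Accept}
\frac12\left(1+\one_{\{k\ge1\}}\frac{v_1(z)\cdots v_k(z)}{k!\,p_k}\right).
\end{align}
Abort after $B$ unsuccessful trials, or as soon as the tree of calls in one trial has more than $B$ nodes. An aborted run outputs the origin.

\subsection{Complexity of Sampling the Equilibrium}

We add a little noise to the output of Phase~2, so that it has a bounded density. This gives our main theorem, which is proved in Section~\ref{Sec:MainProof}.

\begin{theorem}\label{Thm:Main}
Under Assumption~\ref{As:Main}, for $\eps\in(0,\frac12)$ there is a randomized algorithm that runs in time $\poly(d,\log M,\log(R/r),\log(1/\eps))$ and outputs independent points $X\sim\rho^X$ in $\X$ and $Y\sim\rho^Y$ in $\Y$ with
\[
\KL(\rho^X\,\|\,\nu^X)+\KL(\rho^Y\,\|\,\nu^Y)\le\tau^{-1}\DG(\rho^X,\rho^Y)\le\eps.
\]
\end{theorem}

Restricting the game to a ball covers the unconstrained setting of \citet{CMWW25}. The proof of Corollary~\ref{Cor:Smooth} is in Section~\ref{Sec:SmoothProof}.

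\begin{corollary}\label{Cor:Smooth}
Let $V\in C^4(\R^d\times\R^d)$ be $\alpha$-strongly convex in $x$ and $\alpha$-strongly concave in $y$, with $\|\nabla^2V\|_{\mathrm{op}}\le L$. Put $\kappa=L/\alpha$, and suppose we are given a bound $D$ on the norm of the saddle point of $V$. Then one can sample within KL divergence $\eps$ of $\nu^X\otimes\nu^Y$, using only evaluations of $V$, in time
\[
\poly\big(d,\ \log\kappa,\ \log(1/\eps),\ \log(2+LD^2/\tau)\big).
\]
\end{corollary}

\section{Lower Bound Under Isoperimetry of the Equilibrium}\label{Sec:Lower}

The algorithm uses convexity of $V$ everywhere, and not only log-concavity of $\nu$. No isoperimetric assumption on $\nu$ can take its place. The proof of Theorem~\ref{Thm:Lower} is in Section~\ref{Sec:LowerProof}.

\begin{theorem}\label{Thm:Lower}
There are universal constants $L,c_0>0$ such that for all large $d$ there are smooth payoffs $V_\theta$ on $\R^d\times\R^d$, indexed by $\theta\in\{\pm1\}^d$, with the following properties at $\tau=1$.
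\begin{enumerate}
\item $\|\nabla^2V_\theta\|_{\mathrm{op}}\le L$, and $V_\theta$ is $\frac12$-strongly concave in $y$.
\item Both equilibrium strategies are $\frac9{10}$-strongly log-concave product distributions with second moment $O(d)$.
\item Consider any randomized algorithm that makes at most $q$ queries, each returning the value and all derivatives of the payoff at a point. For some $\theta$, the law of its output is at total variation distance at least $1-(q+2)e^{-c_0d}$ from $\nu^X$.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{Sec:Discussion}

Regularized convex-concave games can be solved in polynomial time, just like their zero-temperature and one-player cases. At the level of polynomial-time solvability, this settles three directions raised by \citet{CMWW25}: weak convexity and convex constraints are no obstacle, while isoperimetry of the equilibrium is not enough. We make no new claim about the Langevin dynamics itself.

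The first open problem is the degree of the polynomial. Our analysis uses $O(B^{54})$ log-concave draws, which is surely far more than needed. A second is to extend Theorem~\ref{Thm:Main} to monotone games that are not zero-sum, where \eqref{Eq:Skew} is unavailable. Such games include mean-field variational inference for arbitrary log-concave targets.

\appendix

\section{Additional Related Work}\label{Sec:Related}

Several ingredients of the algorithm are classical. Annealing through log-concave distributions is the method of \citet{LV06}. Following a path of saddle points by Newton steps comes from interior-point methods \citep{Nem99}. Reweighting a sample to match prescribed moments is known as calibration in survey sampling \citep{DS92}; here the moments are not known, and the linear system finds them.

Rejection sampling from unbiased estimates of a log-density is a form of Bernoulli factory \citep{KO94}. It was used for high-accuracy log-concave sampling by \citet{GLL22} and \citet{CCDR26}. In those works the unbiased estimates come from the oracle, while we have to construct them. Representing the solution of a nonlinear equation by a branching process goes back to \citet{McK75}.

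The homothety arguments in parts 1 and 2 of Lemma~\ref{Lem:LC} are standard. Theorem~\ref{Thm:Rigidity} is in the spirit of Korn's inequality, which says that a vector field with a small symmetrized gradient is nearly affine, but we do not know an earlier form of it. The lower bound uses the usual device of hiding a region in a random direction.

\section{Proofs for the Properties of the Equilibrium Distribution and the Payoff}

\subsection{Proof of Lemma~\ref{Lem:LC} (Consequences of Log-Concavity)}\label{Sec:LCProof}

\begin{proof}
\textbf{(1)} Let $z_0$ minimize $\phi$ on $S$. The map $z\mapsto z_0+(1-t)(z-z_0)$ sends $S$ into $S$, and $\phi(z_0+(1-t)(z-z_0))\le(1-t)\phi(z)$. Changing variables gives $\int_Se^{-(1-t)\phi}\le(1-t)^{-d}\int_Se^{-\phi}$, which is the first claim. Differentiating at $t=0$ gives $\nu_S(\phi)\le d$. Taking $t=1/(2d)$ gives $1+\nu_S(\phi^2)/(8d^2)\le2$. Hence $\nu_S(\omega^2)^{1/2}\le d+\sqrt8\,d\le4d$.

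\textbf{(2)} At the point $w=(1-\delta)w'+\delta z$, the density of this law is $(1-\delta)^{-d}\nu(w')$. Convexity gives $\phi(w)\le\phi(w')+\delta\phi(z)$, so $\nu(w')\le e^{\delta\phi(z)}\nu(w)$.

\textbf{(3)} Take $\delta=1/(4\omega(z))\le\frac14$, and let $\nu_z$ be the law in part 2. Then $\nu_z\le e^{4\delta\omega(z)/3}\nu_S\le\frac32\nu_S$. Define
\[
\sigma_z=\delta^{-1}\big(\nu_z-(1-\delta)\nu_S\big).
\]
The measure in parentheses lies between $-\nu_S$ and $\nu_S$, so $|\sigma_z|\le4\omega(z)\nu_S$. For convex $h$ we have $\nu_z(h)\le(1-\delta)\nu_S(h)+\delta h(z)$, which says that $\sigma_z(h)\le h(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Rigidity} (Rigidity)}\label{Sec:RigidityProof}

\begin{proof}
Let $z'\in S'$. On $S'$ the section vanishes and we take $\ell_{z'}=0$. On $S$, define
\[
w=W(\cdot,z'),\qquad\bar w=W\sigma_{z'},\qquad t=4\omega(z').
\]

\textbf{(1) The function $\bar w$ is nearly affine.} The measures $t\nu_{S'}\pm\sigma_{z'}$ are nonnegative, so both functions $t\phi\pm\bar w$ are convex. Thus $\bar w-t\phi$ is concave and lies below the convex function $\bar w+t\phi$. By the separation theorem, some affine $\ell$ lies between the two. Hence $|\bar w-\ell|\le t\phi$.

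\textbf{(2) The function $\bar w-w$ is nonnegative with small mean.} Since $W(z,\cdot)$ is concave, Lemma~\ref{Lem:LC}(3) gives $\bar w\ge w$. By antisymmetry, $\int_SW(z,\cdot)\,\nu(dz)=-\phi+c$ on $S'$. As $\sigma_{z'}$ has mass one,
\[
\nu_S(\bar w-w)=\phi(z')-\sigma_{z'}(\phi)\le\tfrac14t+td\le\tfrac54td.
\]

\textbf{(3) From the mean to every point.} The function $h=(\bar w-t\phi)-w$ is concave. By step (2), $\nu_S(|h|)\le\frac54td+td$. So for every $z\in S$,
\[
h(z)\le\sigma_z(h)\le4\omega(z)\,\nu_S(|h|)\le9td\,\omega(z).
\]
Therefore $0\le\bar w-w=h+t\phi\le10td\,\omega$. Together with step (1), this gives $|w-\ell|\le11td\,\omega=44d\,\omega(z')\,\omega$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Path} (Dependence on the Temperature)}\label{Sec:PathProof}

\begin{proof}
Let $W$ be the kernel at $\beta$ and let $u=\log(\nu'/\nu)$. Then
\begin{align}\label{Eq:PathU}
u=-\gamma\omega-(1+\gamma)W(\nu'-\nu)+c.
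\end{align}

\textbf{(1) Bounds on average.} Let $J=(\nu'-\nu)(u)\ge0$ be the symmetrized KL divergence, summed over both sides. By \eqref{Eq:Skew} and \eqref{Eq:PathU},
\[
J=\gamma(\nu-\nu')(\omega)\le\gamma A,\qquad\text{where }A=(\nu-\nu')_+(\omega).
\]
Since $(1-e^u)_+^2\le u(e^u-1)$, the Cauchy--Schwarz inequality gives $A\le\sqrt{J\,\nu(\omega^2)}\le6d\sqrt J$. Hence $J\le36\gamma^2d^2$ and $A\le36\gamma d^2$. Because $(\nu-\nu')(\omega)=J/\gamma\ge0$, we get
\[
|\nu-\nu'|(\omega)\le2A\le72\gamma d^2.
\]
Using $u_+\le(e^u-1)_+$ and $\omega\ge d$, we also get
\[
\nu(|u|)=-\nu(u)+2\nu(u_+)\le J+|\nu-\nu'|(\Z)\le108\gamma d^2.
\]

\textbf{(2) Pointwise bound.} Let $\lambda$ be the unit point mass at $z$ minus $\sigma_z$. It annihilates affine functions, and $|\lambda|(\omega)\le\omega(z)+8d\,\omega(z)\le9d\,\omega(z)$. By Theorem~\ref{Thm:Rigidity}, $|\lambda(W(\cdot,z'))|\le9d\Delta\,\omega(z)\omega(z')$ for all $z'$. Write $u(z)=\sigma_z(u)+\lambda(u)$ and use \eqref{Eq:PathU} in the second term:
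\[
\frac{|u(z)|}{\omega(z)}\le4\cdot108\gamma d^2+9\gamma d+2\cdot9d\Delta\cdot72\gamma d^2\le\gamma(16d)^4.
\]

\textbf{(3) Comparison of the weights.} We have $\omega'=\omega-u+c$ and $|u|\le\omega/4$. At a minimizer of $\phi$ we have $\omega=d\le\omega'$, so $c\ge-d/4$. Thus $\omega'\ge\omega/2$.
\end{proof}

\section{Proofs for the Sampled Newton Step}

We will use the following consequence of antisymmetry. Suppose that $v=f-W(vP)+c$ and $P_S(v)=0$ on both sides. Integrating against $vP$ and using \eqref{Eq:Skew} gives $P(v^2)=P(vf)$. Hence
\begin{align}\label{Eq:Energy}
\|v\|_{L^2(P)}\le\|f\|_{L^2(P)}.
\end{align}
Note that $P$ has total mass $2$, and that $P_S(|v|)\le\|v\|_{L^2(P)}$.

\subsection{Proof of Lemma~\ref{Lem:Solve} (Solvability)}\label{Sec:SolveProof}

\begin{proof}
By \eqref{Eq:Energy} with $f=0$, a solution of the homogeneous system vanishes at the atoms, and then $c=0$. So the square system is invertible.

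For the bound, let $c_1=1-a(S)$ on $S$, and put $v=u-c_1$. Then $P_S(v)=0$ and $v=f-W(vP)+c$, where $f=\psi-W(a+c_1P)$ satisfies $|f|\le8M$. By \eqref{Eq:Energy}, $\|v\|_{L^2(P)}\le12M$, so $|W(vP)|\le24M^2$. Averaging the equation over $P_S$ gives $|c|\le8M+24M^2$. Hence $|u|\le1+16M+48M^2\le65M^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Stable} (Stability)}\label{Sec:StableProof}

\begin{proof}
Let $h=\Solve(P,a)-u^*$, $\xi=a+u^*P-\nu$ and $\eta=\|\xi\|_*$. Subtracting $u^*=\psi-W\nu+c$ from \eqref{Eq:Linear} gives
\[
h=-W(\xi+hP)+c,\qquad(\xi+hP)(S)=0\ \text{ on both sides}.
\]
The term $W\xi$ may be as large as $M\eta$, so we first remove its large part.

\textbf{(1) Absorbing the error in the means.} Since $P$ is good, the form $(\ell,\ell')\mapsto P_S(\ell\ell')$ is positive definite on affine functions on $S$. So there is an affine $\lambda$ such that $\xi'=\xi-\lambda P$ annihilates all affine functions. On each side,
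\[
P_S(\lambda^2)=\xi_S(\lambda)\le\eta\,\|\lambda|_S\|_\omega\le8\eta\,P_S(\lambda^2)^{1/2}.
\]
Thus $P_S(\lambda^2)^{1/2}\le8\eta$.

For $z\in S$, Theorem~\ref{Thm:Rigidity} shows that on $S'$ the function $W(z,\cdot)$ is an affine function plus $\Delta\omega(z)g$, for some $g\in\mathcal G_{S'}$. We have $|g|\le B$ on the support of $P$. Hence
\begin{align}\label{Eq:Wxi}
\|W\xi'\|_\omega\le\Delta(\eta+8B\eta)\le9\Delta B\eta.
\end{align}

\textbf{(2) Bound on the sample.} Put $v=h+\lambda$, so that $\xi+hP=\xi'+vP$. Then $P_S(v)=0$ on both sides, and
\[
v=(\lambda-W\xi')-W(vP)+c.
\]
By \eqref{Eq:Energy} and \eqref{Eq:Wxi}, $\|v\|_{L^2(P)}\le\sqrt2\,(8+9\Delta B^2)\eta\le15\Delta B^2\eta$.

\textbf{(3) Bound everywhere.} Apply Theorem~\ref{Thm:Rigidity} at each atom of $P$. This writes $W(vP)$ as an affine function plus a remainder of weighted norm at most $\Delta B\cdot15\Delta B^2\eta$. Since $h=-W\xi'-W(vP)+c$, we obtain $h=\ell+h_0$ with $\ell$ affine and $\|h_0\|_\omega\le16\Delta^2B^3\eta$. On each side,
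\[
P_S(|\ell|)\le P_S(|v|)+P_S(|\lambda|)+B\|h_0\|_\omega\le17\Delta^2B^4\eta.
\]
As $P$ is good, $\|\ell\|_\omega\le136\Delta^2B^4\eta$. So $\|h\|_\omega\le144\Delta^2B^4\eta$, which is at most $B^6\eta$ because $B\ge12\Delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Sample} (Concentration of the Sample)}\label{Sec:SampleProof}

\begin{proof}
\textbf{(1) Tails.} Warmness gives $\mu\le e^{\omega/8}\nu$, and outside $K$ we have $\omega\le e^{\omega/8}$. By Lemma~\ref{Lem:LC}(1), the left side of \eqref{Eq:Tail} is at most
\[
2\nu(e^{\omega/4}\one_{S\setminus K})\le2e^{-B/4}\nu_S(e^{\omega/2})\le2e^{2d-B/4}\le e^{-B/5}.
\]
In particular, $P$ is supported in $K$ except with probability $2Ne^{-B/5}$.

\textbf{(2) Covering.} Take a net of $S'$ of mesh $R/(MN)$ and a net of $[0,1]$ of mesh $1/(2MN)$. These give at most $(3MN)^{d+1}$ pairs $(z,t)$. Moving $(z,t)$ to a nearest pair changes $tW(z,\cdot)+\ell$ by at most $2/N$. For each pair, the functions $tW(z,\cdot)+\ell$ of weighted norm at most $2$ form a set of diameter at most $4$ in an affine space of dimension $d+1$. This set has a $(1/N)$-net of size at most $(9N)^{d+1}$. The functions $|\ell|$ are covered in the same way.

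We obtain a family of functions of weighted norm at most $2$, such that each member of $\mathcal G_\X\cup\mathcal G_\Y$ is within $3/N$ of one of them in weighted norm. Its size is at most $4(27MN^2)^{d+1}$, which is at most $e^B$ by \eqref{Eq:B}.

\textbf{(3) Concentration.} For $g$ in this family, $|gv\one_K|\le2B$. By Hoeffding's inequality, $|(P-\mu)_S(gv\one_K)|\le\frac12B^{-17}$ except with probability
\[
2\exp\left(-\frac{NB^{-34}}{32B^2}\right)=2e^{-B^2/32}.
\]
If $P$ is supported in $K$, passing from the family to $\mathcal G_S$ costs at most $6B/N\le\frac12B^{-17}$. Apply this both to $v$ and to the constant function $1$. The total probability of failure is at most $2Ne^{-B/5}+4e^{B-B^2/32}\le e^{-B/6}$.

\textbf{(4) Goodness.} On the event just described,
\[
\|P-\nu\|_*\le B^{-17}+\|\mu_K-\nu\|_*\le B^{-17}+2sB+e^{-B/5}\le\tfrac18.
\]
Let $\ell$ be affine on $S$ with $\|\ell\|_\omega=1$. Since $|\ell(z)|=|\sigma_z(\ell)|\le4\omega(z)\nu_S(|\ell|)$, we have $\nu_S(|\ell|)\ge\frac14$. As $|\ell|\in\mathcal G_S$, it follows that $P_S(|\ell|)\ge\frac18$.
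\end{proof}

\section{Proofs for the Annealed Newton Algorithm}

\subsection{Bound in One Step of the Algorithm}

If $|v_i|\le2s$ for all $i$, then
\begin{align}\label{Eq:Product}
\frac{|v_1\cdots v_k|}{k!\,p_k}\le\frac32\cdot\frac{(6s)^k}{k!}\le\begin{cases}9s&\text{if }k=1,\\27s^2&\text{if }k\ge2.\end{cases}
\end{align}
In particular, the source \eqref{Eq:Source} always satisfies the hypothesis of Lemma~\ref{Lem:Solve}.

\begin{lemma}\label{Lem:Step}
Suppose $\mu$ is warm, and let $P,Q$ be independent samples from $\mu$. Let $a=P$, or let $a$ be the source \eqref{Eq:Source} for a fixed $k$ and fixed functions $v_i$ bounded by $2s$. Put $u=\Solve(P,a)$. With probability at least $1-e^{-B/7}$, $P$ is good, $\|u-u^*\|_\omega\le\frac1{16}B^{-10}$, and $|u|\le2s$ on $K$.
\end{lemma}
\begin{proof}
When $a=P$, read $P$ for $Q$ below. Write
\[
a+u^*P-\nu=(Q-\mu_K)+u^*(P-\mu_K)+\big((1+u^*)\mu_K-\nu\big)+(a-Q).
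\]
We bound each term in $\|\cdot\|_*$. By Lemma~\ref{Lem:Sample}, $P$ and $Q$ are good and the first two terms are each at most $B^{-17}$. On $K$ we have $|1+u^*-e^{u^*}|\le s^2$, so the third term is at most $Bs^2+e^{-B/5}\le2B^{-17}$.

The last term vanishes if $k=0$. If $k=1$, it is at most $2B^{-17}$, by two more uses of Lemma~\ref{Lem:Sample} with $v=v_1/p_1$. If $k\ge2$, it is at most $27s^2B=27B^{-17}$ by \eqref{Eq:Product}.

These bounds fail with probability at most $4e^{-B/6}\le e^{-B/7}$. When they hold, Lemma~\ref{Lem:Stable} gives $\|u-u^*\|_\omega\le31B^{-11}\le\frac1{16}B^{-10}$. On $K$ this implies $|u|\le s+s/16$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Anneal} (Annealing)}\label{Sec:AnnealProof}

\begin{proof}
We show by induction that $\Gibbs(\psi_j)$ is warm at $\beta_j$. Since $\beta_0\le e^{-B/2}/\tau$, the equilibrium potential at $\beta_0$ has oscillation at most $2Me^{-B/2}\le B^{-10}$. So the uniform profile is warm.

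Suppose $\mu=\Gibbs(\psi_j)$ is warm at $\beta_j$, and that the event of Lemma~\ref{Lem:Step} occurs. Then $m_j$ is a profile supported in $K$. Let $h=u-u^*$ and $t=\|h\|_\omega\le\frac1{16}B^{-10}$. By \eqref{Eq:Linear}, $\mu'=\Gibbs(\psi_{j+1})$ is proportional to $e^u\mu=e^h\nu$ on each side. Jensen's inequality and Lemma~\ref{Lem:LC}(1) give
\[
-2td\le\log\nu_S(e^h)\le td-d\log(1-t)\le3td.
\]
Therefore $\|\log(\mu'/\nu)\|_\omega\le4t\le\frac14B^{-10}$. For $j=T$, this proves the claim.

For $j<T$, let $\nu'$ and $\omega'$ correspond to $\beta_{j+1}$. Lemma~\ref{Lem:Path} with $\gamma=B^{-15}$ gives $\|\log(\nu'/\nu)\|_\omega\le B^{-11}$ and $\omega\le2\omega'$. Hence
\[
\|\log(\nu'/\mu')\|_{\omega'}\le2\big(\tfrac14B^{-10}+B^{-11}\big)\le B^{-10}.
\]
A union bound over the $T+1$ stages finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Value} (Value of the Game)}\label{Sec:ValueProof}

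\begin{proof}
Let $\beta=1/\tau$. For a profile $m$, put $I_S(m)=\log\int_Se^{-Wm}$ and
\[
\Psi(m)=-\beta V(m_\X,m_\Y)-I_\X(m)+I_\Y(m).
\]
By \eqref{Eq:QRE}, $H(\nu^X)=\beta V(\nu^X,\nu^Y)+I_\X(\nu)$ and $H(\nu^Y)=-\beta V(\nu^X,\nu^Y)+I_\Y(\nu)$. So the value of the game is $\tau\Psi(\nu)$.

Run Phase~1 with the least $B\ge2/\eps$ that satisfies \eqref{Eq:B}. Let $m=m_T$ and $\mu=\Gibbs(Wm)$. On each side $S$,
\[
u^*=W(m-\nu)+I_S(m)-I_S(\nu).
\]
Integrating this against $\nu_\Y$ and against $m_\X$, and subtracting, gives
\[
\Psi(m)-\Psi(\nu)=\nu_\Y(u^*)-m_\X(u^*).
\]
On the event of Proposition~\ref{Prop:Anneal}, the right side is at most $(2d+B)B^{-10}\le\eps/2$ in absolute value. We compute $V(m_\X,m_\Y)$ with $N^2$ queries, and estimate each $I_S(m)$ within $\eps/4$ by Fact~\ref{Fact:LC}. Each of the $\poly(B)$ draws in Phase~1 is made by Fact~\ref{Fact:LC} with error $e^{-B}$. The total probability of failure is at most $\frac15+\poly(B)e^{-B/7}\le\frac14$.
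\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Bias} (Bias of the Estimator)}\label{Sec:BiasProof}

\begin{proof}
Let $b_t=\sup_K|\bar v_t-u^*|$, so that $b_0\le s$. Note that $|\bar v_t|\le2s$ everywhere. Consider a call to $\Est(t+1)$, and let $u=\Solve(P,a)$ be its output before clipping. By independence,
\[
\E[a\mid P]=\mu+\bar v_t(\mu-P)+\sum_{k\ge2}\frac{\bar v_t^{\,k}}{k!}\,\mu=e^{\bar v_t}\mu-\bar v_tP.
\]
By Lemma~\ref{Lem:Solve}, $u$ is bounded, so we may take conditional expectations in \eqref{Eq:Linear}. Uniqueness then gives $\E[u\mid P]=\Solve(P,\,e^{\bar v_t}\mu-\bar v_tP)$. For this source, the measure on the right side of Lemma~\ref{Lem:Stable} is
\[
\big(e^{\bar v_t}-e^{u^*}-(\bar v_t-u^*)\big)\mu_K\;-\;(\bar v_t-u^*)(P-\mu_K)\;+\;\one_{\Z\setminus K}\big(e^{\bar v_t}\mu-\nu\big).
\]
We bound the three terms in $\|\cdot\|_*$. The first is at most $(e^{2s}-1)b_tB\le3B^{-8}b_t$. The third is at most $2e^{-B/5}$ by \eqref{Eq:Tail}. For the second, the function $\bar v_t-u^*$ is deterministic, so Lemma~\ref{Lem:Sample} applies. Except with probability $e^{-B/6}$, $P$ is good and this term is at most $B^{-17}b_t$. On that event, Lemma~\ref{Lem:Stable} gives
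\[
\sup_K\big|\E[u\mid P]-u^*\big|\le B^7\big(4B^{-8}b_t+2e^{-B/5}\big)\le\tfrac12b_t+2B^7e^{-B/5}.
\]
Off that event, the left side is at most $66M^2$ by Lemma~\ref{Lem:Solve}.

It remains to account for clipping. Apply Lemma~\ref{Lem:Step} conditionally on $k$ and $v_1,\dots,v_k$. Clipping changes $u$ on $K$ with probability at most $e^{-B/7}$, and by at most $65M^2$. Altogether, using \eqref{Eq:B},
\[
b_{t+1}\le\tfrac12b_t+2B^7e^{-B/5}+131M^2e^{-B/7}\le\tfrac12b_t+e^{-B/8}.
\]
Hence $b_B\le2^{-B}+2e^{-B/8}\le3e^{-B/8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main} (Complexity of Sampling the Equilibrium)}\label{Sec:MainProof}

\begin{proof}
We run the whole algorithm independently for the two sides. Fix a side $S$.

\textbf{(1) The ideal algorithm.} Condition on the outcome of Phase~1, and suppose $\mu$ is warm. Run Phase~2 with exact draws and without its two abort rules. By \eqref{Eq:Product}, the number \eqref{Eq:Accept} lies in $[\frac14,\frac34]$. Its expectation given $z$ is $\frac12e^{\bar v_B(z)}$. So the output has law proportional to $e^{\bar v_B}\mu_S$. By Proposition~\ref{Prop:Bias} and \eqref{Eq:Tail},
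\[
|e^{\bar v_B}\mu-\nu|(S)\le6e^{-B/8}+2e^{-B/5}\le8e^{-B/8}.
\]
After normalization, the output is within total variation $8e^{-B/8}$ of $\nu_S$.

\textbf{(2) The abort rules.} All of the first $B$ trials fail with probability at most $(3/4)^B$. The tree of calls in one trial is contained in a Galton--Watson tree with offspring law $p$. We have $\E_{k\sim p}[(3/2)^k]=4/3$. So, for independent $k_i\sim p$, the tree has more than $B$ nodes with probability at most
\[
\Pr[k_1+\dots+k_B\ge B]\le(8/9)^B.
\]

\textbf{(3) Implementation.} The algorithm with the abort rules makes $O(B^{54})$ draws and solves $O(B^{16})$ linear systems of size $2N+2$. Each function that it handles is stored through $O(N)$ atoms. We make each draw by Fact~\ref{Fact:LC} with error $e^{-B}$, and couple it with an exact draw. The time is $\poly(B,\log(R/r))$. The total variation distance from the output to $\nu_S$ is at most
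\[
(T+1)e^{-B/7}+8e^{-B/8}+(3/4)^B+B(8/9)^B+O(B^{54})e^{-B}\le e^{-B/10}=:\eta.
\]

\textbf{(4) KL divergence.} Replace the output $z$ by $(1-\eta)z+\eta U$, where $U$ is uniform on $\Ball_r$. Call the resulting law $\rho_S$. The law of $z$ is a mixture $(1-\eta)\rho_1+\eta\rho_2$ with $(1-\eta)\rho_1\le\nu_S$.

Since $\phi\le2M$, Lemma~\ref{Lem:LC}(2) shows that the image of $\rho_1$ is at most $(1-\eta)^{-d-1}e^{2\eta M}\nu_S$. The image of $\rho_2$ has density at most $1/\mathrm{vol}(\Ball_{\eta r})$, while $\nu_S$ has density at least $e^{-2M}/\mathrm{vol}(\Ball_R)$ on $S$. By convexity of KL divergence,
\[
\KL(\rho_S\,\|\,\nu_S)\le\eta\Big(2d+2+4M+d\log\frac{R}{\eta r}\Big)=:\eps_1.
\]

\textbf{(5) Duality gap.} By Pinsker's inequality, $V(\cdot,\rho^Y-\nu^Y)/\tau$ has oscillation at most $2M\sqrt{2\eps_1}$. This also bounds $\log(\nu^X/\Phi^X(\rho^Y))$, and the same holds with the players exchanged. By \eqref{Eq:DG},
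\[
\tau^{-1}\DG(\rho^X,\rho^Y)\le2\big(\eps_1+2M\sqrt{2\eps_1}\big).
\]
This is at most $\eps$ once $\eps_1\le(\eps/(8M))^2$. It suffices to take $B=O\big(d\log(dM)+\log(R/(r\eps))\big)$. The first inequality of the theorem is \eqref{Eq:DG}.
\end{proof}

\subsection{Proof of Corollary~\ref{Cor:Smooth} (Strongly Convex-Strongly Concave Payoffs)}\label{Sec:SmoothProof}

\begin{proof}
The equilibrium exists, is unique, and is $(\alpha/\tau)$-strongly log-concave \citep[Section~3]{CMWW25}. Let $Z=(X,Y)\sim\nu^X\otimes\nu^Y$, and let $z^*$ be the saddle point. Strong monotonicity and integration by parts give
\[
\alpha\,\E\|Z-z^*\|^2\le\E\big\langle Z-z^*,(\nabla_xV,-\nabla_yV)(Z)\big\rangle=2\tau d.
\]
For $J\ge1$, set $R=D+\sqrt{2\tau d/\alpha}+\sqrt{2\tau J/\alpha}$ and $\delta=e^{-J}$. Then $\E\|Z\|^2\le R^2$. By Gaussian concentration, each of $X$ and $Y$ lies outside $\Ball_R$ with probability at most $\delta$.

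Restrict the game to $\X=\Y=\Ball_R$. There $\|\nabla V\|\le3LR$, so we may take
\[
M=3LR^2/\tau\le9LD^2/\tau+18\kappa(d+J).
\]
Let $\nu_R^X,\nu_R^Y$ be the equilibrium of the restricted game. Let $\tilde\nu^X,\tilde\nu^Y$ be $\nu^X,\nu^Y$ conditioned on $\Ball_R$.

The $1$-Wasserstein distance between $\tilde\nu^Y$ and $\nu^Y$ is at most $2\E[\|Y\|\one_{\{\|Y\|>R\}}]\le2R\sqrt\delta$. As $\nabla_xV$ is $L$-Lipschitz in $y$, the function $V(\cdot,\tilde\nu^Y-\nu^Y)/\tau$ has oscillation at most $2M\sqrt\delta$ on $\Ball_R$. The same holds with the players exchanged. So $(\tilde\nu^X,\tilde\nu^Y)$ has duality gap at most $4\tau M\sqrt\delta$ in the restricted game.

By \eqref{Eq:DG} and Pinsker's inequality, $V(\cdot,\nu_R^Y-\nu^Y)/\tau$ then has oscillation at most
\[
\delta'=2M\sqrt\delta+2M(8M\sqrt\delta)^{1/2}
\]
on $\Ball_R$. Hence $\log(\nu_R^X/\nu^X)\le\delta'+2\delta$ on $\Ball_R$, and likewise for $Y$. Choose $J=O(\log(d\kappa(2+LD^2/\tau)/\eps))$ so that $\delta'+2\delta\le\eps/4$. Applying Theorem~\ref{Thm:Main} to the restricted game with accuracy $\eps/2$ completes the proof.
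\end{proof}

\section{Proof of Theorem~\ref{Thm:Lower} (Lower Bound Under Isoperimetry)}\label{Sec:LowerProof}

\begin{proof}
\textbf{(1) Construction.} Let $\pi_t$ be the distribution on $\R$ with density proportional to $\exp(-x^2/2+t\sin x)$, and let $b(t)=\E_{\pi_t}[\sin X]$. The function $b$ is odd and strictly increasing. Fix
\[
a=\tfrac1{10},\qquad b_1=b(a),\qquad b_2=b(ab_1),\qquad c_0=b_2^2/32,
\]
so that $b_1,b_2\in(0,1)$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,b_2/4]$ and to $1$ on $[b_2/2,\infty)$. For $\theta\in\{\pm1\}^d$, define
\[
O_\theta(x)=\frac1d\sum_i\theta_i\sin x_i,\qquad\nu^X=\bigotimes_i\pi_{ab_1\theta_i},\qquad\nu^Y=\bigotimes_i\pi_{-a\theta_i}.
\]
Under these laws, $\E[\sin X_i]=b_2\theta_i$ and $\E[\sin Y_i]=-b_1\theta_i$. By Hoeffding's inequality,
\begin{align}\label{Eq:Mass}
\nu^X(O_\theta\ge b_2/2)\ge1-e^{-c_0d}.
\end{align}
The number $\bar\chi=\E_{\nu^X}[\chi(O_\theta(X))]$ does not depend on $\theta$, and is at least $\frac12$ for large $d$. Put $k=a(1+b_2)/\bar\chi\le\frac25$ and
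\begin{align*}
V_0(x,y)&=\tfrac12\|x\|^2-\tfrac12\|y\|^2+a\sum_i\sin x_i\sin y_i,\\
V_\theta(x,y)&=V_0(x,y)-kd\,\chi(O_\theta(x))\,\big(O_\theta(y)+b_1\big).
\end{align*}
We have $|O_\theta|\le1$, $\|\nabla O_\theta\|\le d^{-1/2}$ and $\|\nabla^2O_\theta\|_{\mathrm{op}}\le d^{-1}$. So $\|\nabla^2V_\theta\|_{\mathrm{op}}$ is bounded by a universal constant. Also $-\nabla^2_{yy}V_\theta\succeq(1-a-k)I\succeq\frac12I$. This proves part 1.

\textbf{(2) Equilibrium.} Since $\E[O_\theta(Y)]=-b_1$ and $ab_2-k\bar\chi=-a$, we have, up to additive constants,
\[
V_\theta(x,\nu^Y)=\tfrac12\|x\|^2-ab_1\sum_i\theta_i\sin x_i,\qquad
V_\theta(\nu^X,y)=-\tfrac12\|y\|^2-a\sum_i\theta_i\sin y_i.
\]
So $(\nu^X,\nu^Y)$ satisfies \eqref{Eq:QRE}. It is the unique equilibrium, because \eqref{Eq:DG} holds here for all strategies with finite entropy and finite second moment. For $|t|\le a$, the distribution $\pi_t$ is $\frac9{10}$-strongly log-concave with bounded second moment. This proves part 2.

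\textbf{(3) Queries.} Let $A_\theta=\{x:O_\theta(x)\ge b_2/4\}$. Then $V_\theta=V_0$ on the open set where $x\notin A_\theta$. For fixed $x$ and uniformly random $\theta$, Hoeffding's inequality gives $\Pr[x\in A_\theta]\le e^{-c_0d}$.

Run the algorithm on $V_0$, so that its queries and its output are independent of $\theta$. Except with probability $(q+1)e^{-c_0d}$, the output and the $x$-components of all queries avoid $A_\theta$. In that case the run on $V_\theta$ with the same random bits is identical. So for some $\theta$, the output on $V_\theta$ lies in $A_\theta$ with probability at most $(q+1)e^{-c_0d}$. By \eqref{Eq:Mass}, $\nu^X(A_\theta)\ge1-e^{-c_0d}$. This proves part 3.
\end{proof}

\end{document}
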